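# Tonal partition algebras: decomposition matrices, linkage and modular branching rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmed, Martin and Mazorchuk proved that the decomposition matrix of the tonal partition algebra $P^l_n(\delta)$ over $\mathbb C$ is unitriangular for $\delta\ne0$. Over any field and for any $\delta$, we express each entry as a product of symmetric group decomposition numbers and one Hecke algebra multiplicity of rank at most $n/l$. We evaluate this multiplicity for every $p$-core. This gives the whole matrix in closed form in characteristic $0$ or $p>n$. In every characteristic we determine the blocks and the simple standard modules. For $l\ge2$ we also prove a modular branching rule: the restriction of each simple $P^l_{n+1}$-module to $P^l_n$ has a multiplicity-free socle, which we describe combinatorially.

## 1 Introduction

Throughout, $K$ is a field of characteristic $p\ge0$, $\delta\in K$, and $l,n\ge1$. Put $\underline n=\{1,\dots,n\}$. The partition algebra $P_n(\delta)$ has as basis the set partitions of $\underline n\sqcup\underline n'$ [Jo, Ma1]. A partition is *$l$-tone* if in each part the numbers of primed and unprimed elements agree modulo $l$. These partitions span the tonal partition algebra $P^l_n=P^l_n(\delta)$.

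These algebras arose in Schur–Weyl duality for complex reflection groups [Ta, Ko, Or]. Ahmed, Martin and Mazorchuk [AMM] constructed standard modules $\Delta_{\boldsymbol\lambda}$, indexed by the $l$-tuples of integer partitions in
$$\Lambda_n=\{\boldsymbol\lambda=(\lambda^1,\dots,\lambda^l):\ n-r(\boldsymbol\lambda)\in l\mathbb N_0\},\qquad r(\boldsymbol\lambda)=\sum_i i|\lambda^i| .$$
Over $\mathbb C$ they proved generic semisimplicity and, for $\delta\neq0$, unitriangularity of the decomposition matrix and the highest weight property. They also gave branching rules for standard modules, and left open the problem of a linkage principle. For $l=2$, the complex $\delta$ for which the whole tower is semisimple were found in [ABKMP].

Our first aim is to compute the entries of the decomposition matrix. Write $|\boldsymbol\mu|=\sum_i|\mu^i|$ and $c=\delta-|\boldsymbol\mu|$. We prove that
$$[\Delta_{\boldsymbol\lambda}:L_{\boldsymbol\mu}]=d_c(\lambda^l,\mu^l)\prod_{i<l}[S^{\lambda^i}:D^{\mu^i}],$$
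where $d_c$ is the multiplicity defined in (4.1). When $\mu$ is a $p$-core, $d_c(\lambda,\mu)$ is $1$ if $\mu/\lambda$ is a horizontal strip with residues $c+1,\dots,c+|\mu/\lambda|$, and is $0$ otherwise.

For $l=1$ the decomposition matrix is known in characteristic $0$ [Ma2, DW] and for $p>n$ [Ki, Sh]. King also treats $n=p$, $\delta=-1$. The blocks for $l=1$ are in [BDK], whose geometric description we follow.

Our main tool is Deligne's category [De], with its induction and restriction functors. Mori [Mo] showed that in characteristic $0$ the interpolation categories of wreath products split into Deligne categories with shifted parameters. Such a shift already occurs in [Ma3]. Theorem 3.2 is an integral version of this splitting for tonal algebras, and the characteristic $0$ cases of Theorems 4.3 and 5.1 could also be reached through [Mo, CO]. For the relation between rook-type algebras and Hecke algebras, compare [HR, Dm]. For Jucys–Murphy methods in the partition category, see [BV]. To our knowledge, the formula for $p$-cores of arbitrary size and the socle rule of Proposition 6.3 are new even for $l=1$.

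**Overview.** In §2 we set up a category of partial bijections, and in §3 we express $P^l_n$ in terms of it. Decomposition numbers, blocks and restriction are treated in §4, §5 and §6. The principal results hold for all $K$ and $\delta$:

- Theorem 4.3: the decomposition matrix.
- Corollary 4.4: the simple standard modules, and all composition factors when $p=0$ or $p>n$.
- Theorem 5.1: the linkage principle.
- Theorem 6.5: the branching rule for simple modules, for $l\ge2$.

**Remark.** When $\mu^l$ is not a $p$-core, Theorem 4.3 is a reduction rather than a closed formula. A closed formula in general would include the decomposition matrices of all symmetric groups.

## 2 Representation theory generalities

**(2.1)** We write $S^\lambda$ for the Specht modules and $D^\mu$, with $\mu$ $p$-regular, for the simple modules of $KS_m$. If $p=0$, every partition counts as $p$-regular and as a $p$-core.

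The box $(i,j)$ has *content* $j-i$, and its *residue* is the image of the content in $K$. Let $\operatorname{res}\lambda$ be the multiset of residues of $\lambda$. Put
$$C_\lambda(u)=\prod_{a\in\operatorname{res}\lambda}(u-a),\qquad J_j=\sum_{i<j}(i\ j).$$
We use the following standard facts [JK, Kl].

- Each $D^\mu$ is absolutely simple and self-dual.
- The polynomial $\prod_{j\le m}(u-J_j)$ has central coefficients and acts on $S^\lambda$ as $C_\lambda(u)$.
- Two Specht modules of $S_m$ lie in the same block exactly when they have the same residues, or equivalently the same $p$-core. A $p$-core $\mu$ is alone in its block, and $S^\mu=D^\mu$.
- (Pieri) In the Grothendieck group, $\operatorname{Ind}_{S_m\times S_{k-m}}^{S_k}(S^\lambda\boxtimes K)$ is the sum of the $S^\alpha$ with $\alpha\vdash k$ and $\alpha/\lambda$ a horizontal strip.

**(2.2)** For a finite set $A$ and $N\in\mathbb N$, let $X_A$ be the free abelian group on the injections $A\to\underline N$. For a partial bijection $f:A\rightharpoonup B$, let $[f]:X_A\to X_B$ be the matrix whose $(\beta,\alpha)$ entry is $1$ if $f\subseteq\beta^{-1}\alpha$ and $0$ otherwise. By triangularity, these matrices are linearly independent for $N\ge|A|+|B|$. The *rank* of $f$ is the size of its domain.

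**(2.3) Lemma.** *The product $[g][f]$ is a combination of matrices $[h]$ with $\operatorname{rank}h\le\min(\operatorname{rank}f,\operatorname{rank}g)$. The coefficients are integer polynomials in $N$.*

*Proof.* The $(\gamma,\alpha)$ entry counts the injections $\beta$ of the middle set with $\beta f=\alpha$ on $\operatorname{dom}f$ and $\gamma g=\beta$ on $\operatorname{dom}g$. Apply Möbius inversion over the set partitions of the middle set. Each resulting term is a power of $N$ times the indicator of a system of equalities among the values of $\alpha$ on $\operatorname{dom}f$ and of $\gamma$ on $\operatorname{im}g$. Since $\alpha$ and $\gamma$ are injective, the system is either inconsistent or defines such an $[h]$. ∎

**(2.4)** Substituting $t\in K$ for $N$ defines a $K$-linear category $\mathcal R_t$. Its objects are finite sets, and we allow formal direct sums. Identities with coefficients in $\mathbb Z[t]$ may be checked at large integers $t=N$.

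Transposition $[f]^*=[f^{-1}]$ is an anti-involution. If $g$ is everywhere defined, then $[g][f]=[gf]$, and we often omit the brackets on $g$. A morphism $[f]$ of rank $m$ factors through $\underline m$.

Let $w:U\to V$ be a bijection of $s$-element sets. The maps
$$\mathcal R_{t-s}(A,B)\to\mathcal R_t(U\sqcup A,V\sqcup B),\qquad [f]\mapsto[w\sqcup f],\tag{1}$$
are compatible with composition. Indeed, once the values on $U$ are fixed, $N-s$ letters remain.

**(2.5)** A *module* $Y$ is a linear functor from $\mathcal R_t$ to finite-dimensional vector spaces. Its *degree $k$ part* is $Y[k]=Y(\underline k)$. Transposition gives an exact duality on modules.

By Lemma 2.3, the morphisms of rank less than $m$ span a submodule of $\mathcal R_t(\underline m,-)$. Tensoring the quotient with a $KS_m$-module $M$ gives a module $\Delta_t(M)$. It is exact in $M$ and vanishes below degree $m$. For $k\geq m$,
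$$\Delta_t(M)[k]=\bigoplus_{T\subseteq\underline k,\ |T|=m}g_T\otimes M\cong\operatorname{Ind}_{S_m\times S_{k-m}}^{S_k}(M\boxtimes K),$$
where $g_T$ is the increasing injection with image $T$. If $Y$ vanishes below degree $m$, Yoneda's lemma gives
$$\operatorname{Hom}(\Delta_t(M),Y)=\operatorname{Hom}_{S_m}(M,Y[m]).\tag{2}$$

If $M$ is simple, then $\Delta_t(M)$ has a unique maximal submodule, namely the largest one vanishing in degree $m$. Let $L_t(\mu)$ be the simple quotient of $\Delta_t(D^\mu)$. By (2), every simple module has this form and is determined by its lowest nonzero part. In particular, simple modules are self-dual.

**(2.6)** For a finite family of finite sets $A_j$, the *truncation* $\bigoplus_jY(A_j)$ is a module over $\operatorname{End}(\bigoplus_jA_j)$. Truncation is exact, and the nonzero truncations of the $L_t(\mu)$ form a complete irredundant list of simple modules [Gr, §6.2]. The multiplicity $[Y:L_t(\mu)]$ is the same in every truncation that does not kill $L_t(\mu)$.

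**(2.7) Lemma.** *Let $\lambda\vdash m\le k$. There is a central element $z\in KS_k$ with the following properties.*

*(I) If $M$ is a simple subquotient of $S^\lambda$, then the maximal submodule of $\Delta_t(M)$ is, in degree $k$, the kernel of $z$.*

*(II) If $\alpha\vdash k$ and $\operatorname{res}\alpha=\operatorname{res}\lambda\uplus R$, then $z$ acts on $S^\alpha$ as $\prod_{a\in R}(t-m-a)$.*

*Proof.* Divide $\prod_{j\le k}(u-J_j)$ by the monic polynomial $C_\lambda(u)$, and let $z$ be the value of the quotient at $u=t-m$. Then (II) is clear.

Put $\Gamma_k=\sum_{|T|=m}[\mathrm{id}_T]$. On $\Delta_t(M)[k]$ we have $\Gamma_kv=\sum_Tg_T\otimes g_T^*v$. So $\ker\Gamma_k$ consists of the vectors killed by all morphisms to $\underline m$. This is the degree $k$ part of the maximal submodule. It remains to show that $\Gamma_k$ acts as $z$.

Let $k>m$, and let $\iota:\underline{k-1}\to\underline k$ be the inclusion. For $T,U\subseteq\underline{k-1}$, comparison of matrix entries gives
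$$[\mathrm{id}_T]\iota=(t-k+1)\,\iota[\mathrm{id}_T],\qquad
[\mathrm{id}_{U\cup k}]\iota=\iota[\mathrm{id}_U]-\sum_{a\in\underline{k-1}\setminus U}(a\ k)\,\iota[\mathrm{id}_{U\cup a}].$$
Also, $(a\ k)$ fixes $\iota[\mathrm{id}_T]$ when $a\notin T$. Summing, we obtain modulo rank less than $m$
$$\Gamma_k\iota\equiv\sum_{T\subseteq\underline{k-1},\ |T|=m}\Big(t-k+1-\sum_{a\in T}(a\ k)\Big)\iota[\mathrm{id}_T]=(t-m-J_k)\,\iota\,\Gamma_{k-1}.$$
Hence $\Gamma_k$ agrees with $\prod_{j>m}(t-m-J_j)$ on $g_{\underline m}\otimes M$. So does $z$, because $\prod_{j\le m}(u-J_j)$ acts there as $C_\lambda(u)$. Both operators commute with $S_k$, and this subspace generates $\Delta_t(M)[k]$ over $KS_k$. ∎

It follows that $L_t(\mu)$ is compatible with field extension, so the algebras in (2.6) are split.

## 3 Basic structure of the algebra $P^l_n$

**(3.1)** For a set partition $\pi$ of $\underline n$ and $1\le i\le l$, let $\pi_i$ be the set of parts of size congruent to $i$ modulo $l$.

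For $\mathbf m=(m_1,\dots,m_{l-1})$, let $\Pi_{\mathbf m}$ be the set of $\pi$ with $|\pi_i|=m_i$ for all $i<l$. It is nonempty exactly when $q=(n-\sum_i im_i)/l$ lies in $\mathbb N_0$. In that case $|\pi_l|$ takes the values $0,\dots,q$ if $\mathbf m\ne0$, and the values $1,\dots,q$ if $\mathbf m=0$. Put
$$S_{\mathbf m}=\prod_{i<l}S_{m_i},\qquad t=\delta-\sum_{i<l}m_i,\qquad B_{\mathbf m}=\operatorname{End}_{\mathcal R_t}\Big(\bigoplus_{\pi\in\Pi_{\mathbf m}}\pi_l\Big).$$

We recall the standard modules of [AMM]. Let $C=C_1\sqcup\dots\sqcup C_l$ with $|C_i|=|\lambda^i|$. Let $W$ have as basis the pairs $(\pi,h)$, where $h$ maps $C_i$ to $\pi_i$, bijectively for $i<l$ and injectively for $i=l$. View such a pair as a set partition of $\underline n\sqcup C$. The algebra acts by composition of partitions. The result is zero if two points of $C$ become joined or one becomes a singleton. Then $\Delta_{\boldsymbol\lambda}$ is the tensor product of $W$ with $S^{\lambda^1}\boxtimes\dots\boxtimes S^{\lambda^l}$ over $\prod_iS_{|\lambda^i|}$.

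**(3.2) Theorem.** *There is an isomorphism*
$$P^l_n(\delta)\cong\prod_{\mathbf m}KS_{\mathbf m}\otimes B_{\mathbf m},$$
*defined over $\mathbb Z[\delta]$. Under it, $\Delta_{\boldsymbol\lambda}$ belongs to the factor with $m_i=|\lambda^i|$ and equals*
$$S^{\lambda^1}\boxtimes\dots\boxtimes S^{\lambda^{l-1}}\boxtimes\Delta_t(S^{\lambda^l}),$$
*with the last factor truncated.*

*Proof.* The algebra $P_n(N)$ acts on $(\mathbb Z^N)^{\otimes n}$, faithfully for $N\ge2n$ [Jo]. The entry of a partition $d$ at a pair of words is $1$ if the labelling is constant on the parts of $d$, and $0$ otherwise. Sorting words by their pattern of equal letters gives $(\mathbb Z^N)^{\otimes n}=\bigoplus_\pi X_\pi$.

A partition $d$ amounts to its upper restriction $\rho$, its lower restriction $\pi$, and the partial bijection $f:\pi\rightharpoonup\rho$ given by its propagating parts. Write $\langle d\rangle$ for $[f]:X_\pi\to X_\rho$.

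Given any lower and upper partitions $\sigma,\tau$, let $\tilde d$ be the join of $d,\sigma,\tau$. The component of $d$ from $X_\sigma$ to $X_\tau$ is $\langle\tilde d\rangle$ if $\tilde d$ restricts to $\sigma$ and $\tau$, and is zero otherwise. Thus $d$ acts as $\langle d\rangle$ plus terms $\langle\tilde d\rangle$ with $\tilde d$ strictly coarser, independently of $N$. This gives an isomorphism $P_n(\delta)\cong\operatorname{End}_{\mathcal R_\delta}(\bigoplus_\pi\pi)$.

Coarsenings of $l$-tone partitions are $l$-tone. So $P^l_n$ corresponds to the span of the $\langle d\rangle$ with $d$ $l$-tone. The tone condition says that $f=f_1\sqcup\dots\sqcup f_l$, where $f_i:\pi_i\to\rho_i$ is a bijection for $i<l$ and $f_l:\pi_l\rightharpoonup\rho_l$ is arbitrary. Order each $\pi_i$ and apply (1) to obtain the stated product.

The same matrix rule turns a partition of $\underline n\sqcup C$ into a map from $X_C\subseteq(\mathbb Z^N)^{\otimes C}$ to $\bigoplus_\pi X_\pi$, compatibly with composition. If two points of $C$ are joined, this map is zero. If one is a singleton, it involves only ranks less than $|C|$. For $(\pi,h)$ it is $[h]$ plus terms of the same kind with coarser $\pi$. So $W$ is isomorphic to the span of the $[h]$ modulo lower rank. Applying (1) again gives the formula for $\Delta_{\boldsymbol\lambda}$. ∎

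**(3.3)** The simple $P^l_n$-modules are therefore the nonzero truncations
$$L_{\boldsymbol\mu}=D^{\mu^1}\boxtimes\dots\boxtimes D^{\mu^{l-1}}\boxtimes L_t(\mu^l),$$
where $\boldsymbol\mu\in\Lambda_n$ has $p$-regular components. Each is a quotient of $\Delta_{\boldsymbol\mu}$, so the labels agree with those of [AMM]. By (3.1) and Lemma 2.7, the truncation vanishes only when $\boldsymbol\mu=\boldsymbol\emptyset$ and $\delta=0$. We always omit this label from lists of simple modules.

## 4 The standard module decomposition matrix

**(4.1)** The degenerate affine Hecke algebra $H_k$ is generated by $KS_k$ and commuting elements $x_1,\dots,x_k$. With $s_j=(j\ \,j{+}1)$, the relations are
$$x_{j+1}=s_jx_js_j+s_j,\qquad s_jx_i=x_is_j\quad(i\ne j,j+1).$$
Symmetric polynomials in the $x_j$ are central, and $H_k$ is free of rank $\binom km$ over $H_{k-m}\otimes H_m$ [Kl, Ch. 3]. Write $\circ$ for induction from this subalgebra. We regard $KS_k$-modules as $H_k$-modules via $x_j\mapsto J_j$.

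Let $Z(c;s)$ be the one-dimensional $H_s$-module on which $S_s$ acts trivially and $x_j$ acts as $c+j$. Define
$$d_c(\lambda,\mu)=\big[Z(c;|\mu|-|\lambda|)\circ S^\lambda:D^\mu\big]_{H_{|\mu|}},$$
with $d_c(\lambda,\mu)=0$ if $|\lambda|>|\mu|$.

**(4.2) Lemma.** *Put $\varepsilon_j=[\mathrm{id}_{\underline k\setminus j}]$. Then $x_j\mapsto\varepsilon_j+J_j$ defines a surjection $H_k\to\operatorname{End}_{\mathcal R_t}(\underline k)$. For a $KS_m$-module $M$ and $k\ge m$,*
$$\Delta_t(M)[k]\cong Z(t-k;k-m)\circ M.$$

*Proof.* On $A\sqcup\{*\}$ consider $x=[\mathrm{id}_A]+\sum_{a\in A}(a\ *)$. At $t=N$ it sends $\alpha$ to $\sum_{y\in\underline N}(\alpha(*)\ y)\circ\alpha$, where $(y\ y)=1$. Each $[f\sqcup\mathrm{id}_*]$ is $S_N$-equivariant and preserves the value at $*$. Hence
$$x\,[f\sqcup\mathrm{id}_*]=[f\sqcup\mathrm{id}_*]\,x.\tag{3}$$
Together with (1), this shows that the elements $\varepsilon_j+J_j$ commute. The other relations are immediate.

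For $f:A\rightharpoonup\underline k$, comparison of entries gives
$$\varepsilon_j[f]=\begin{cases}(t-k+1)[f]&\text{if } j\notin\operatorname{im}f,\\[2pt]
[f\setminus j]-\sum_{b\notin\operatorname{im}f}(j\ b)[f]&\text{if } j\in\operatorname{im}f,\end{cases}\tag{4}$$
where $f\setminus j$ omits the pair ending at $j$. Surjectivity follows by descending induction on rank.

Put $s=k-m$, and let $h:\underline m\to\underline k$ be $i\mapsto s+i$. By (4), $x_j$ acts on $h\otimes M$ as $t-k+j$ for $j\le s$, and through the action of $J_{j-s}$ on $M$ for $j>s$. So $h\otimes M\cong Z(t-k;s)\boxtimes M$. This subspace generates $\Delta_t(M)[k]$, and the dimensions agree. ∎

**(4.3) Theorem.** *Let $\boldsymbol\lambda\in\Lambda_n$, let $L_{\boldsymbol\mu}$ be a simple $P^l_n$-module, and put $c=\delta-|\boldsymbol\mu|$.*

*(I) We have*
$$[\Delta_{\boldsymbol\lambda}:L_{\boldsymbol\mu}]=d_c(\lambda^l,\mu^l)\prod_{i<l}[S^{\lambda^i}:D^{\mu^i}],$$
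*where a factor in the product is zero if $|\lambda^i|\ne|\mu^i|$.*

*(II) For any $c,\lambda,\mu$, the number $d_c(\lambda,\mu)$ vanishes unless*
$$\operatorname{res}\mu=\operatorname{res}\lambda\uplus\{c+j:1\le j\le|\mu|-|\lambda|\}.\tag{5}$$
*It is at most $\sum_\alpha[S^\alpha:D^\mu]$, summed over the $\alpha\vdash|\mu|$ with $\alpha/\lambda$ a horizontal strip.*

*(III) If $\mu$ is a $p$-core, then $d_c(\lambda,\mu)=1$ when $\mu/\lambda$ is a horizontal strip satisfying (5), and $d_c(\lambda,\mu)=0$ otherwise.*

*Proof.* Let $\mu\vdash k$ and $t=c+k$. The $\varepsilon_j$ kill $L_t(\mu)[k]$, so this is the $H_k$-module $D^\mu$. Truncating to $\underline k$ and using Lemma 4.2 gives
$$[\Delta_t(S^\lambda):L_t(\mu)]=d_c(\lambda,\mu).$$
With Theorem 3.2, this proves (I). Comparing the actions of the central polynomial $\prod_j(u-x_j)$ gives (5).

Now count the occurrences of $D^\mu$ in $\Delta_t(S^\lambda)[k]$ as a $KS_k$-module. By Pieri's rule,
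$$\sum_\alpha[S^\alpha:D^\mu]=d_c(\lambda,\mu)+\sum_{|\nu|<k}[\Delta_t(S^\lambda):L_t(\nu)]\,\big[L_t(\nu)[k]:D^\mu\big]_{S_k}.\tag{6}$$
This completes (II).

For (III), assume that $\mu$ is a $p$-core and that (5) holds. It suffices to show that the last sum in (6) vanishes. Let $L_t(\nu)$ occur in $\Delta_t(S^\lambda)$, with $m=|\nu|<k$. Comparing (5) with the corresponding condition for $\nu$ gives
$$\operatorname{res}\mu=\operatorname{res}\nu\uplus\{t-j:m\le j<k\}.$$
The added residues include $t-m$. So the element $z$ attached to $\nu$ by Lemma 2.7 kills $S^\mu$.

By Pieri's rule, the component of $\Delta_t(S^\nu)[k]$ in the block of $\mu$ is either $0$ or $S^\mu$. The same then holds for its quotient $\Delta_t(D^\nu)[k]$. Hence $L_t(\nu)[k]\cong z\Delta_t(D^\nu)[k]$ has no component in this block. ∎

Call $\boldsymbol\mu\in\Lambda_n$ a *successor* of $\boldsymbol\lambda$ if it is obtained by lengthening one row of $\lambda^l$, possibly an empty row, so that the row ends in a box of residue $\delta-|\boldsymbol\lambda|$.

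**(4.4) Corollary.** *(I) Let $(\boldsymbol\lambda,\delta)\ne(\boldsymbol\emptyset,0)$. Then $\Delta_{\boldsymbol\lambda}$ is simple if and only if every $S^{\lambda^i}$ is simple and $\boldsymbol\lambda$ has no successor.*

*(II) Let $p=0$ or $p>n$. Then $\boldsymbol\lambda$ has at most one successor $\boldsymbol\lambda^+$. The composition factors of $\Delta_{\boldsymbol\lambda}$ are $L_{\boldsymbol\lambda}$ and, when the successor exists, $L_{\boldsymbol\lambda^+}$. Each occurs once.*

*Proof.* (I) By exactness, simplicity of the Specht modules is necessary. Given that, $\Delta_{\boldsymbol\lambda}$ is simple exactly when $z$ is invertible on $\Delta_t(S^{\lambda^l})[k]$ for $|\lambda^l|\le k\le q$. By Lemma 2.7 and Pieri's rule, this fails exactly when some horizontal strip $\alpha/\lambda^l$ with $|\alpha|\le q$ contains a box of residue $\delta-|\boldsymbol\lambda|$. That is equivalent to the existence of a successor.

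(II) All partitions involved are $p$-cores. The contents of a partition of size at most $n$ lie among $n$ consecutive integers, so boxes with consecutive residues have consecutive contents. Boxes in different rows of a horizontal strip differ in content by at least $2$. The strip in Theorem 4.3(III) therefore lies in one row.

The boxes that can end such a strip have distinct contents, lying among $n+1$ consecutive integers. Their residues are thus distinct, which gives uniqueness. ∎

**(4.5) Example.** For $p=0$, $l=2$, $n=3$ and $\delta=1$, the successor of $((1),\emptyset)$ is $((1),(1))$. This agrees with a computation in [AMM].

The core hypothesis in Theorem 4.3(III) cannot be dropped. Take $p=3$, $c=0$, $\lambda=(1)$ and $\mu=(2,1)$. Then $\mu/\lambda$ is a horizontal strip satisfying (5). But $(x_1,x_2,x_3)$ acts on $D^\mu$ as $(0,2,1)$, which is not a shuffle of $(1,2)$ and $(0)$. So $d_0(\lambda,\mu)=0$.

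## 5 The linkage principle

For $\boldsymbol\lambda\in\Lambda_n$ put
$$v(\boldsymbol\lambda)=(\delta-|\boldsymbol\lambda|,\ \lambda^l_1-1,\ \dots,\ \lambda^l_n-n)\in K^{n+1}.$$

**(5.1) Theorem.** *Each standard module lies in a single block. The modules $\Delta_{\boldsymbol\lambda}$ and $\Delta_{\boldsymbol\mu}$ lie in the same block if and only if $\operatorname{res}\lambda^i=\operatorname{res}\mu^i$ for all $i<l$, and*

- *$v(\boldsymbol\lambda)$ is a permutation of $v(\boldsymbol\mu)$, when $\delta\in\mathbb Z1_K$;*
- *$\operatorname{res}\lambda^l=\operatorname{res}\mu^l$, when $\delta\notin\mathbb Z1_K$.*

*Proof.* The blocks of a tensor product of split algebras are the tensor products of their blocks. So it suffices to treat $B_{\mathbf m}$. We drop the superscript $l$.

*Step 1: single blocks.* A central idempotent acts on the generating space $\Delta_t(S^\lambda)[|\lambda|]=S^\lambda$ through a central idempotent of $KS_{|\lambda|}$. So the standard module lies in one block, which depends only on $\operatorname{res}\lambda$. If $\lambda=\emptyset$ and degree $0$ is absent, use the one-dimensional generating space in degree $1$.

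*Step 2: necessity.* Put
$$Q_\lambda(u)=C_\lambda(u)\prod_{j=|\lambda|}^{n-1}(u-t+j).$$
By (5), every composition factor $L_t(\mu)$ of $\Delta_t(S^\lambda)$ has $Q_\mu=Q_\lambda$. We claim that $Q$ is constant on blocks. We may include degree $0$ in the truncation, since this can only merge blocks.

Let $Y$ be a nonsplit extension with head $L_t(\nu)$ and socle $L_t(\mu)$. By duality, assume $|\nu|\le|\mu|$. Let $M$ be the component of $Y[|\nu|]$ in the block of $D^\nu$. It generates $Y$, so by (2), $Y$ is a quotient of $\Delta_t(M)$. Hence $Q_\mu=Q_\nu$, which proves the claim.

If $t\notin\mathbb Z1_K$, the roots of $Q_\lambda$ in $\mathbb Z1_K$ form $\operatorname{res}\lambda$. In the other case, use the telescoping identity
$$\frac{Q_\lambda(u)}{Q_\lambda(u+1)}=\frac{u-t+|\lambda|}{u-t+n}\prod_{j=1}^n\frac{u-\lambda_j+j}{u+j}.$$
It shows that $Q$ determines $v$ up to permutation.

*Step 3: sufficiency.* For $t\notin\mathbb Z1_K$ this is Step 1. Let $t\in\mathbb Z1_K$, and choose a label $\mu$ of minimal size in a block. It suffices to show that $v$, up to permutation, determines $\mu$.

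Put $\mathcal B(\mu)=\{\mu_j-j:j\ge1\}$. We claim:

$(*)$ Every integer $g\notin\mathcal B(\mu)$ whose image in $K$ is $t-|\mu|$ exceeds $\max\mathcal B(\mu)$.

Otherwise let $b$ be the least element of $\mathcal B(\mu)$ above $g$. Replacing $b$ by $g$ gives a partition $\lambda$ such that $\mu/\lambda$ lies in one row and has contents $g+1,\dots,b$. By Theorem 4.3(III) over $\mathbb Q$, the module $Z(g;b-g)\circ S^\lambda$ has $S^\mu$ as a composition factor. This module is defined over $\mathbb Z$, so over $K$ it contains every composition factor of $S^\mu$. Thus $\lambda$ is in the block of $\mu$, contradicting minimality.

Let $p=0$ and $g=t-|\mu|$. The vector $v$ determines the multiset $\mathcal B(\mu)\uplus\{g\}$. By $(*)$, $g$ is its repeated element if there is one, and its largest element otherwise. This determines $\mu$.

Let $p>0$. Suppose that $\mu$ has $p$-core $\kappa$ and $|\mu|=|\kappa|+pw$ with $w>0$. Take the largest element of $\mathcal B(\kappa)$ congruent to $t-|\mu|$ and increase it by $pw$. By Step 1, the resulting partition is another minimal label in the block. It violates $(*)$.

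So $\mu$ is a $p$-core, which means that $\mathcal B(\mu)$ is closed under subtracting $p$. Let $g$ be the least integer outside $\mathcal B(\mu)$ congruent to $t-|\mu|$. Then $\mathcal B(\mu)\cup\{g\}$ is also closed under subtracting $p$, and it contains all integers below $-n$. It is therefore determined by the residues of its remaining elements, which are the entries of $v$. By $(*)$, deleting its largest element recovers $\mathcal B(\mu)$. ∎

For integral $\delta$, the blocks are thus given by the orbits of a Weyl group of type $A_{n-1}^{\,l-1}\times A_n$. For $p>0$, this group is extended by translations by $p$ times the root lattice.

## 6 Modular branching rules for $P^l_n\hookrightarrow P^l_{n+1}$

**(6.1)** Let $\mu$ be $p$-regular and $i\in K$. List the addable ($+$) and removable ($-$) boxes of residue $i$ from bottom to top, and repeatedly cancel adjacent pairs $-+$. Let $\varphi_i(\mu)$ be the number of surviving signs $+$. The operator $\tilde e_i$ removes the lowest surviving $-$, and $\tilde f_i$ adds the highest surviving $+$. These partial operators are mutually inverse, and $\varphi_i(\tilde f_i\mu)=\varphi_i(\mu)-1$.

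We use Kleshchev's branching theorem [Kl, Ch. 11], which states the following.

- The generalised $i$-eigenspace of $J_{|\mu|}$ on $\operatorname{Res}D^\mu$ has socle $D^{\tilde e_i\mu}$. It is zero if $\tilde e_i\mu$ is undefined.
- The block component of $\operatorname{Ind}D^\mu$ with residues $\operatorname{res}\mu\uplus\{i\}$ has socle $D^{\tilde f_i\mu}$. It is zero if $\tilde f_i\mu$ is undefined.

With Lemma 2.7, this gives
$$\Delta_t(D^\mu)\to L_t(\mu)\text{ is injective in degree }|\mu|+1\iff\varphi_{t-|\mu|}(\mu)=0.\tag{7}$$

Let $\operatorname{rem}(\mu)$ and $\operatorname{add}(\mu)$ be the sets of all defined $\tilde e_i\mu$ and $\tilde f_i\mu$, respectively. For $c\in K$ we modify them as follows.

- If $\varphi_c(\mu)>0$, put $\operatorname{rem}_c(\mu)=\operatorname{rem}(\mu)$. If $\varphi_c(\mu)=0$, obtain $\operatorname{rem}_c(\mu)$ by inserting $\mu$ and deleting $\tilde e_c\mu$, if it is present.
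- Obtain $\operatorname{add}_c(\mu)$ from $\operatorname{add}(\mu)$ by deleting $\tilde f_c\mu$ if $\varphi_c(\mu)=1$, and inserting $\mu$ if $\varphi_{c+1}(\mu)=0$.

**(6.2)** By (1), there is a functor $\mathsf I:\mathcal R_t\to\mathcal R_{t+1}$ with $\mathsf IA=A\sqcup\{*\}$. Sorting the injections into $\underline{N+1}$ by the preimage of $N+1$ gives a functor in the other direction:
$$\mathsf RA=\bigoplus_{a\in A\sqcup\{0\}}(A\setminus a).$$
Here $a=0$ means that nothing is deleted. The $(b,a)$ component of $\mathsf R[f]$ is $[f|_{A\setminus a}]$ if $f(a)=b$, or if $a\notin\operatorname{dom}f$ and $b\notin\operatorname{im}f$. Otherwise it is zero.

Restricting $\mathsf R\phi$ to the summand $a=*$ gives a natural map $\mathcal R_{t+1}(\mathsf IA,B)\to\mathcal R_t(A,\mathsf RB)$. It is unitriangular on the bases of partial bijections, hence bijective. Both functors commute with transposition, so they are biadjoint.

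Define $EY=Y\mathsf I$ and $FY=Y\mathsf R$. Then $E$ lowers the parameter by one and $F$ raises it by one. These functors are exact and biadjoint, and they commute with duality. They take representable modules to finite sums of representable modules.

For simple $L$, the modules $EL$ and $FL$ are therefore finitely generated and self-dual. Every nonzero quotient of either has a simple quotient. By duality, *every nonzero submodule of either contains a simple submodule.*

By (3), $x$ is an endomorphism of $E$, and $x^*=x$. By Lemma 4.2, $\prod_j(u-x_j)$ acts on $L[k]$ as a polynomial that splits over $K$. Hence $EL=\bigoplus_{i\in K}E_iL$, where the generalised eigenspaces $E_iL$ of $x$ are self-dual modules.

**(6.3) Proposition.** *Let $\mu\vdash m$ be $p$-regular and $c=t-m$. Then*
$$\operatorname{soc}EL_t(\mu)\cong\bigoplus_{\nu\in\operatorname{rem}_c(\mu)}L_{t-1}(\nu),\qquad
\operatorname{soc}FL_t(\mu)\cong\bigoplus_{\nu\in\operatorname{add}_c(\mu)}L_{t+1}(\nu).$$
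*Both $EL_t(\mu)$ and $FL_t(\mu)$ are direct sums of modules with simple socle.*

*Proof.* Put $L=L_t(\mu)$. Duality and adjunction give
$$\operatorname{Hom}(L_{t-1}(\nu),EL)\cong\operatorname{Hom}(L,FL_{t-1}(\nu)).\tag{8}$$
The module $EL$ vanishes below degree $m-1$, where it equals $\operatorname{Res}D^\mu$ (read as zero if $m=0$). The module $FL_{t-1}(\nu)$ vanishes below degree $|\nu|$, where it equals $D^\nu$. So (8) is zero unless $|\nu|\in\{m-1,m\}$. In these two cases it embeds in $\operatorname{Hom}(D^\nu,\operatorname{Res}D^\mu)$ and $\operatorname{Hom}(D^\mu,D^\nu)$, respectively.

Thus $\operatorname{soc}EL$ is multiplicity-free, and its only possible labels are $\mu$ and the $\tilde e_i\mu$. Since $x_m=J_m$ on $L[m]$, the label $\tilde e_i\mu$ can occur only in $E_iL$. Moreover, $E_iL\ne0$ whenever $\tilde e_i\mu$ is defined.

By Lemma 4.2, $x_1+\dots+x_{m+1}$ acts on $L[m+1]$ as $c$ plus the sum of the residues of $\mu$. So a composition factor $L_{t-1}(\mu)$ can occur only in $E_cL$. This determines $\operatorname{soc}E_iL$ for $i\ne c$. For $i=c$ there are two cases.

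*Case 1: $\varphi_c(\mu)>0$.* Up to a scalar, a nonzero map $\Delta_t(D^\mu)\to FL_{t-1}(\mu)$ is the identity in degree $m$. In degree $m+1$, project the target onto its summands with $a\ne0$. By the formula for $\mathsf R$, each summand $g_T\otimes D^\mu$ then maps isomorphically onto $L_{t-1}(\mu)(T)$, and to zero in the others.

The map is thus injective in degree $m+1$. By (7), it does not factor through $L$. By (8), $\mu$ is not a label of $\operatorname{soc}EL$. So $E_cL$ has socle $L_{t-1}(\tilde e_c\mu)$, or is zero if $\tilde e_c\mu$ is undefined.

*Case 2: $\varphi_c(\mu)=0$.* By (7), $(EL)[m]=\bigoplus_Tg_T\otimes D^\mu$, summed over the $m$-subsets $T$ of $\underline m\sqcup\{*\}$. Let
$$\theta:\Delta_{t-1}(\operatorname{Res}D^\mu)\to EL$$
be the map given by (2). In degree $m$ it sends $h\otimes v$ to $(h\sqcup\mathrm{id}_*)\otimes v$. So it is injective there, and its image is the sum of the terms with $*\in T$. Its cokernel has lowest part $D^\mu$, in degree $m$. Therefore $L_{t-1}(\mu)$ is a composition factor of $EL$, and $E_cL\ne0$.

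Suppose that $\nu=\tilde e_c\mu$ is defined. By (2), every nonzero map $\Delta_{t-1}(D^\nu)\to EL$ is a restriction of $\theta$, so it is injective in degree $m$. But $c=(t-1)-|\nu|$ and $\varphi_c(\nu)>0$. By (7), the map does not factor through $L_{t-1}(\nu)$. Hence $\operatorname{soc}E_cL=L_{t-1}(\mu)$.

This proves the assertions for $E$. By (8), $L_{t+1}(\nu)$ occurs in $\operatorname{soc}FL$ exactly when $\mu\in\operatorname{rem}_{t+1-|\nu|}(\nu)$, and then it occurs once. This condition is equivalent to $\nu\in\operatorname{add}_c(\mu)$.

Finally, let $x'$ be the endomorphism of $F$ adjoint to $x$. On the submodule $L_{t+1}(\nu)$ of $FL$, it acts by the scalar $i$ for which $E_iL_{t+1}(\nu)$ has head $L$. This scalar is $i$ for $\nu=\tilde f_i\mu$, and $c+1$ for $\nu=\mu$. The scalars are distinct, since $\nu=\mu$ occurs only when $\tilde f_{c+1}\mu$ is undefined. So each nonzero primary component of $x'$ on $FL$ has simple socle. ∎

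**(6.4) Lemma.** *Let $l\ge2$, and embed $P^l_n$ in $P^l_{n+1}$ by $d\mapsto d\otimes1$. In the description of Theorem 3.2, the restriction of the truncated module $Y_1\boxtimes\dots\boxtimes Y_l$ is a direct sum over $i\in\mathbb Z/l$. The $i$-th summand is obtained by applying $E$ to $Y_i$ and $F$ to $Y_{i-1}$, and then truncating. On the symmetric group factors, $E$ and $F$ mean $\operatorname{Res}$ and $\operatorname{Ind}$.*

*Proof.* For $i<l$, view $Y_i$ as a functor on $m_i$-element sets and bijections. The module is then $\bigoplus_\sigma\bigotimes_iY_i(\sigma_i)$, where $\sigma$ runs over set partitions of $\underline{n+1}$.

Such a $\sigma$ is a pair $(\pi,a)$. Here $\pi$ partitions $\underline n$, and $a$ is the part joined to $n+1$, with $a=0$ if $n+1$ is a singleton. Correspondingly, $X_\pi\otimes\mathbb Z^N=\bigoplus_aX_{(\pi,a)}$. A basis element $\langle d\rangle=[f]$ acts as $[f]\otimes1$, which preserves the last letter $y$.

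Suppose $a\in\pi_{i-1}$ with $2\le i\le l$. Then $\sigma_{i-1}=\pi_{i-1}\setminus a$ and $\sigma_i=\pi_i\sqcup\{*\}$. The summand $a$ maps to the summand $f(a)$ by $[f]$. Summing over $a$ gives induction in position $i-1$ and $E$ in position $i$.

Suppose $a\in\pi_l\sqcup\{0\}$. Then $\sigma_1=\pi_1\sqcup\{*\}$ and $\sigma_l=\pi_l\setminus a$. Fix $y$ and the letters on $\pi_1,\dots,\pi_{l-1}$. The index $a$ sorts the injections of $\pi_l$ by the preimage of $y$. So the action is through $f_1\sqcup\mathrm{id}_*$ in position $1$ and through $\mathsf R[f_l]$ in position $l$. This is the summand $i=1$. ∎

**(6.5) Theorem.** *Let $l\ge2$, let $L_{\boldsymbol\mu}$ be a simple $P^l_{n+1}$-module, and put $c=\delta-|\boldsymbol\mu|$. Set $R_i=\operatorname{rem}(\mu^i)$ and $A_i=\operatorname{add}(\mu^i)$ for $1\le i<l$, and*
$$(R_l,A_l)=\begin{cases}(\operatorname{rem}_c(\mu^l),\ \operatorname{add}_c(\mu^l))&\text{if } r(\boldsymbol\mu)<n+1,\\ (\operatorname{rem}(\mu^l),\ \{\mu^l\})&\text{if } r(\boldsymbol\mu)=n+1.\end{cases}$$
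*The socle and head of the restriction of $L_{\boldsymbol\mu}$ to $P^l_n$ are isomorphic and multiplicity-free. They contain $L_{\boldsymbol\nu}$ exactly when, for some $i\in\mathbb Z/l$, the tuple $\boldsymbol\nu$ is obtained from $\boldsymbol\mu$ by replacing $\mu^i$ by an element of $R_i$ and $\mu^{i-1}$ by an element of $A_{i-1}$. Every indecomposable summand of the restriction has simple socle and simple head.*

*Proof.* The summands in Lemma 6.4 belong to different factors of the product in Theorem 3.2. For split algebras, the socle of an outer tensor product is the tensor product of the socles. By Kleshchev's theorem, it therefore remains to treat the truncations of $EL_t(\mu^l)$ and $FL_t(\mu^l)$. If $q$ is the top degree at level $n+1$, these have top degrees $q-1$ and $q$, respectively.

If $r(\boldsymbol\mu)=n+1$, then $q=|\mu^l|$. The truncations are $\operatorname{Res}D^{\mu^l}$ and $D^{\mu^l}$, concentrated in the top degree. This gives the stated sets.

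Otherwise $q\ge|\mu^l|+1$, and all the socle constituents in Proposition 6.3 survive truncation. The only possible exception is the omitted label $L_0(\emptyset)$ of (3.3), arising from $FL_{-1}(\emptyset)$. It does not lie in that socle, because $\varphi_0(\emptyset)=1$.

Truncation creates no further socle. Indeed, a nonzero submodule $U$ of the truncation generates a module whose truncation is $U$. That module contains a simple submodule by (6.2), and the nonzero truncation of this simple submodule lies in $U$.

So the restriction has the stated socle and is a direct sum of modules with simple socle. It is also self-dual, since the flip of partitions corresponds to transposition and commutes with the embedding. The assertions about heads follow by duality and the Krull–Schmidt theorem. ∎

**(6.6) Example.** Take $p=0$, $l=2$, $\delta=1$ and $\boldsymbol\mu=(\emptyset,(1))$ at level $4$. By Corollary 4.4, $\Delta_{\boldsymbol\mu}$ is simple. Here $c=0$ and $\varphi_0((1))=0$, so $R_2=\{(1)\}$. The restriction to $P^2_3$ thus has simple socle and head $L_{((1),(1))}$. This agrees with its identification in [AMM] as an indecomposable projective.

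**(6.7) Remark.** For $l=1$, the functors $E$ and $F$ act on the same factor, and Theorem 6.5 does not apply. The calculation in Lemma 6.4 instead identifies the two restrictions in $P_n\subset P_{n+1/2}\subset P_{n+1}$ with truncations of $F$ and $E$. Proposition 6.3 then applies to each step separately.

## References

[ABKMP] C. Ahmed, G. Benkart, O. King, P. Martin and A. Parker, *Semisimplicity criterion for 2-tonal partition algebras*, arXiv:2604.02989.

[AMM] C. Ahmed, P. Martin and V. Mazorchuk, *Tonal partition algebras: fundamental and geometrical aspects of representation theory*, arXiv:1912.01898.

[BDK] C. Bowman, M. De Visscher and O. King, *The blocks of the partition algebra in positive characteristic*, Algebr. Represent. Theory 18 (2015); arXiv:1402.5157.

[BV] J. Brundan and M. Vargas, *A new approach to the representation theory of the partition category*, arXiv:2107.05099.

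[CO] J. Comes and V. Ostrik, *On blocks of Deligne's category $\mathrm{Rep}(S_t)$*, Adv. Math. 226 (2011).

[De] P. Deligne, *La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel*, in Algebraic Groups and Homogeneous Spaces, 2007.

[Dm] Y. Demesmay, *Fused permutations algebras and degenerate affine Hecke algebras*, arXiv:2512.15272.

[DW] W. Doran and D. Wales, *The partition algebra revisited*, J. Algebra 231 (2000).

[Gr] J. A. Green, *Polynomial Representations of $GL_n$*, Springer, 1980.

[HR] T. Halverson and A. Ram, *$q$-rook monoid algebras, Hecke algebras and Schur–Weyl duality*, arXiv:math/0401330.

[JK] G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[Jo] V. F. R. Jones, *The Potts model and the symmetric group*, in Subfactors, World Scientific, 1994.

[Ki] O. King, *On the decomposition matrix of the partition algebra in positive characteristic*, arXiv:1403.6691.

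[Kl] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.

[Ko] M. Kosuda, *Characterization for the modular party algebra*, J. Knot Theory Ramifications 17 (2008).

[Ma1] P. Martin, *Temperley–Lieb algebras for non-planar statistical mechanics: the partition algebra construction*, J. Knot Theory Ramifications 3 (1994).

[Ma2] P. Martin, *The structure of the partition algebras*, J. Algebra 183 (1996).

[Ma3] P. Martin, *The partition algebra and the Potts model transfer matrix spectrum in high dimensions*, J. Phys. A (2000).

[Mo] M. Mori, *On representation categories of wreath products in non-integral rank*, arXiv:1105.5091.

[Or] R. Orellana, *On partition algebras for complex reflection groups*, J. Algebra 313 (2007).

[Sh] A. Shalile, *On the modular representation theory of the partition algebra*, arXiv:1403.5132.

[Ta] K. Tanabe, *On the centralizer algebra of the unitary reflection group $G(m,p,n)$*, Nagoya Math. J. 148 (1997).
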